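\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openp}[theorem]{Open Problem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Resolving Carlet's conjecture on the sum-freedom of the multiplicative inverse function and counting its zero-sum subspaces}
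\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $F \colon \F_{2^n} \to \F_{2^n}$ is $k$th order sum-free if its values have nonzero sum over every $k$-dimensional affine subspace.
The case $k=2$ is almost perfect nonlinearity.
Carlet conjectured that the multiplicative inverse function is never $k$th order sum-free for $3 \leq k \leq n-3$.
This was known for composite $n$, and for prime $n$ only under further conditions on $n$ or $k$.
We prove the conjecture for all $n$ and $k$.
The proof is elementary.
It describes the number of $k$-dimensional linear subspaces with a given sum by the Walsh transform of a matrix-valued function, and then applies Parseval's relation.
It works over every finite field: for $n \geq 11$ and $3 \leq k \leq n-3$, each element of $\F_{q^n}$ is the sum of $x^{1-q}$ over the nonzero elements of some $k$-dimensional $\F_q$-subspace.
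We also determine the exact number of zero-sum subspaces of the inverse function, in every dimension, in terms of hyper-Kloosterman sums.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $1 \leq k \leq n$.
A function $F \colon \F_{2^n} \to \F_{2^n}$ is \textit{$k$th order sum-free} if $\sum_{x \in A}F(x) \neq 0$ for all $k$-dimensional affine $\F_2$-subspaces $A$ of $\F_{2^n}$.
Carlet introduced this notion in \cite{CarletTwo} in connection with integral attacks on block ciphers.
The second order sum-free functions are the almost perfect nonlinear (APN) functions, and sum-free functions of higher order give subcodes of Reed--Muller codes without words of minimum weight \cite{HKT,HZFurther}.

Much of the work on this notion concerns the \textit{multiplicative inverse function} $x \mapsto x^{-1}$, with $0^{-1}:=0$, which underlies the S-box of the AES.
Its sum over an affine subspace that avoids $0$ is never zero \cite{CarletTwo}.
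So it fails to be $k$th order sum-free exactly when it has a $k$-dimensional \textit{zero-sum subspace}, meaning a linear subspace $E$ with $\sum_{x \in E}x^{-1}=0$.
There is none for $k \in \set{1,n-1}$, and for $k \in \set{2,n-2}$ there is one precisely when $n$ is even.
The remaining dimensions are the subject of the following conjecture.

\begin{conjecture}[\cite{CarletSubspaces}]\label{conj:Carlet}
If $3 \leq k \leq n-3$, then the multiplicative inverse function on $\F_{2^n}$ is not $k$th order sum-free.
\end{conjecture}

Carlet \cite{CarletSubspaces} showed that $k$ and $n-k$ behave alike, and settled the cases $\gcd(k,n)>1$ and $k=3$.
Carlet and Hou \cite{CarletHou} settled all even $n$ and, using the Lang--Weil bound, all $k$ up to about $n/10$.
Ebeling, Hou, Rydell, and Zhao \cite{EHRZ} added the multiples of $3$ and of $5$, among other values of $n$, and identified $x^{1-q}$ as the appropriate analogue of the inverse function on $\F_{q^n}$.
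Hou and Zhao extended the Lang--Weil range to roughly $k \leq 3n/13$ \cite{HZIrreducible} and proved the conjecture for all composite $n$ \cite{HZComposite}.
To our knowledge, it has remained open for prime $n$.
In that case there is no intermediate field to exploit, and for $k$ near $n/2$ the hypersurfaces involved have too large a degree for the Lang--Weil bound.

Our first main result is a proof of Conjecture~\ref{conj:Carlet} for all $n$ and $k$ (Theorem~\ref{thm:Carlet}).
It does not depend on the cases listed above.
Two of its steps resemble the proof of Gorodilova's conjecture by Carlet and Thornburgh \cite{CT}, who study the family of $2$-dimensional linear subspaces over which a quadratic APN function has a given sum $v$.
They use that this sum is a linear form in the $2 \times 2$ minors of a basis, and that the sizes of these families are recorded by the Walsh transform of an auxiliary function, the ortho-derivative.
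Both steps have analogues for the inverse function in dimension $k$.
The sum over a subspace becomes the trace of a matrix of normalized $k \times k$ minors, and the auxiliary function is a map $\Lambda$ on invertible $k \times k$ matrices.
The last step is different.
The argument of \cite{CT} ends with a count modulo $2$, whereas the number of zero-sum subspaces can be even and positive (Remark~\ref{rem:k3}).
We use instead the symmetry of $\Lambda$ and Parseval's relation.

This gives more than existence.
For every prime power $q$, we estimate the number of $k$-dimensional $\F_q$-subspaces of $\F_{q^n}$ over which $x^{1-q}$ has a given sum (Theorem~\ref{thm:estimate}).
Every sum occurs once $n \geq 11$ and $3 \leq k \leq n-3$, and so in this range a natural family of subcodes of Gabidulin codes contains no maximum rank distance code.

Our second main result is an exact formula for the number of zero-sum subspaces of the inverse function (Theorem~\ref{thm:exact}).
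For fixed $n$, these numbers can be read off from the $L$-function of one hyper-Kloosterman sum over $\F_2$.
This part relies on classical theorems about characters of general linear groups, and it is not needed for Conjecture~\ref{conj:Carlet}.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a power of a prime $p$, let $Q=q^n$, and let $K=\F_Q$.
A \textit{subspace} of $K$ is an $\F_q$-linear subspace, and $\qbinom{n}{k}_q$ is the number of those of dimension $k$.
Let $\Tr$ be the absolute trace and $\psi(x)=e^{2\pi i \Tr(x)/p}$, so that $\psi(x^q)=\psi(x)$ for $x \in K$.
For a subspace $E$, an integer $k \geq 1$, and $v \in K$, put
\[
s(E)=\sum_{x \in E \setminus \set{0}} x^{1-q}
\quad\text{and}\quad
m_k(v)=|\set{E : \dim E = k,\ s(E)=v}|.
\]
When $q=2$, the number of $k$-dimensional zero-sum subspaces is $m_k(0)$.
The \textit{Fourier transform} of $m_k$ is
\[
\widehat{m_k}(b)=\sum_{v \in K} m_k(v)\psi(-bv)=\sum_{\dim E=k}\psi(-b\,s(E)),
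\]
and Fourier inversion reads
\begin{equation}\label{eq:inversion}
Q\,m_k(v)-\qbinom{n}{k}_q=\sum_{b \in K^\ast}\psi(bv)\,\widehat{m_k}(b).
\end{equation}

We need two standard facts from \cite[Section 3.4]{LN}.
First, $x_1,\dots,x_k \in K$ are linearly independent over $\F_q$ if and only if the \textit{Moore matrix} $(x_j^{q^{i-1}})_{1 \leq i,j \leq k}$ is invertible.
Second, if $\dim E=k$, then $\prod_{x \in E}(Z-x)$ is a $K$-linear combination of $Z,Z^q,\dots,Z^{q^k}$ in which $Z$ has nonzero coefficient.
We write $P_E(Z)$ for this polynomial divided by its coefficient of $Z$.
The next two lemmas are known \cite{CarletTwo,CarletSubspaces,EHRZ}, and we include their short proofs.

\begin{lemma}\label{lem:coefficient}
For a nonzero subspace $E$, the coefficient of $Z^q$ in $P_E$ is $s(E)$.
Also, $\sum_{x \in a+E}x^{-1} \neq 0$ for all $a \in K \setminus E$.
\end{lemma}
\begin{proof}
Since $P_E'=1$, logarithmic differentiation gives $1/P_E(Z)=\sum_{x \in E}1/(Z-x)$.
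Setting $Z=a$ proves the second claim.
For the first, write $P_E=Z+cZ^q+\cdots$ and expand both sides as Laurent series in $Z$.
The coefficient of $Z^{q-2}$ is $-c$ on the left and $-s(E)$ on the right.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $1 \leq k \leq n-1$. Then $m_k(v)>0$ if and only if $m_{n-k}(-v)>0$.
\end{lemma}
\begin{proof}
If $\dim E=k$, then $E'=P_E(K)$ has dimension $n-k$.
The polynomial $P_{E'}(P_E(Z))$ has degree $Q$, vanishes on $K$, and has linear term $Z$.
It therefore equals $Z-Z^Q$.
As $n \geq 2$, comparing coefficients of $Z^q$ gives $s(E)+s(E')=0$.
The converse follows by exchanging $k$ and $n-k$.
\end{proof}

We now fix notation for $k \times k$ matrices.
Let $G=\GL_k(K)$ and $G_0=\GL_k(\F_q)$.
We write $\tr$ for the matrix trace and $X^\sigma$ for the result of raising each entry of $X$ to the power $q$.
Let $U \subseteq G$ be the group of upper triangular matrices with ones on the diagonal, so that $|U|=Q^{k(k-1)/2}$.
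For $J \in U$, put
\[
\ell(J)=\sum_{i=1}^{k-1}J_{i,i+1}
\quad\text{and}\quad
\theta(J)=\psi(\ell(J)).
\]
Then $\ell(JJ')=\ell(J)+\ell(J')$, so $\theta$ is a character of $U$, and $\theta(J^\sigma)=\theta(J)$.
Let $\mathcal{H}$ be the set of $A \in K^{k \times k}$ with $A_{ij}=1$ for $i=j+1$ and $A_{ij}=0$ for $i>j+1$.
For any $J \in U$ and $A \in K^{k \times k}$ we have $\tr(JA)=\tr(A)+\sum_{i<j}J_{ij}A_{ji}$.
Hence
\begin{equation}\label{eq:traceH}
\tr(JA)=\tr(A)+\ell(J) \quad\text{for all } J \in U,\ A \in \mathcal{H},
\end{equation}
and, summing over each entry $J_{ij}$ separately,
\begin{equation}\label{eq:detectH}
\sum_{J \in U}\overline{\theta(J)}\,\psi(\tr(JA))=
\begin{cases}
|U|\,\psi(\tr A) & A \in \mathcal{H},\\
0 & A \notin \mathcal{H}.
\end{cases}
\end{equation}

Finally, by the \textit{Bruhat decomposition}, $G$ is the disjoint union of the double cosets $UwU$, where $w$ runs over the monomial matrices in $G$.
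Each element of $UwU$ equals $u_1wu_2$ for exactly $|U_w|$ pairs $(u_1,u_2) \in U^2$, where $U_w=U \cap w^{-1}Uw$.

\section{A matrix-valued function associated to the inverse function}\label{sec:associated}

In this section $k$ is any positive integer.
We express $\widehat{m_k}$ through the following function, which is the Lang map of $\GL_k$ restricted to $G$.
For $k=1$ it is $x^{1-q}$ itself.

\begin{definition}
Define $\Lambda \colon G \to G$ by $\Lambda(X)=X(X^\sigma)^{-1}$.
By its \textit{Walsh transform} we mean the function
\[
W_\Lambda(B)=\sum_{X \in G}\psi\big(\tr(B\Lambda(X))\big), \qquad B \in K^{k \times k}.
\]
\end{definition}

The group $G$ acts on $K^{k \times k}$ by $g \ast B=g^\sigma Bg^{-1}$.

\begin{lemma}\label{lem:Parseval}
We have $W_\Lambda(g \ast B)=W_\Lambda(B)$ for all $g \in G$ and $B \in K^{k \times k}$, and
\[
\sum_{B \in K^{k \times k}}|W_\Lambda(B)|^2=Q^{k^2}|G|\,|G_0|.
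\]
\end{lemma}
\begin{proof}
The first claim follows from $\tr((g \ast B)\Lambda(X))=\tr(B\Lambda(g^{-1}X))$.
By Parseval's relation, the sum in the second claim is $Q^{k^2}$ times the number of pairs $(X,Y) \in G^2$ with $\Lambda(X)=\Lambda(Y)$.
This equality says that $Y^{-1}X=(Y^{-1}X)^\sigma$, that is, $Y^{-1}X \in G_0$.
\end{proof}

The next lemma shows that the matrices that $b\Lambda$ sends into $\mathcal{H}$ are, up to row operations, the Moore matrices of bases of subspaces.
It is a Frobenius-twisted form of the usual reduction of a matrix in $\mathcal{H}$ to a companion matrix.

\begin{lemma}\label{lem:companion}
Let $b \in K^\ast$, and let $\varphi(y)=b^{-1}y^q$ act entrywise on vectors and matrices.
For a row vector $x \in K^k$, let $M(x)$ be the matrix with rows $x,\varphi(x),\dots,\varphi^{k-1}(x)$.
Then the matrices $X \in G$ with $b\Lambda(X) \in \mathcal{H}$ are exactly the matrices $X=uM(x)$, where $u \in U$ and the entries of $x$ are linearly independent over $\F_q$.
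The pair $(u,x)$ is determined by $X$, and if $E$ is the subspace spanned by the entries of $x$, then
\[
\psi\big(\tr(b\Lambda(X))\big)=\psi(-b\,s(E)).
\]
\end{lemma}
\begin{proof}
The map $\varphi$ is an additive bijection of $K^k$ with $\varphi(\lambda y)=\lambda^q\varphi(y)$, so it maps $K$-linear spans to $K$-linear spans.
Let $X \in G$ have rows $X_1,\dots,X_k$, and let $V_i=\langle X_i,\dots,X_k\rangle_K$.
Since $b\Lambda(X)$ is the unique matrix $A$ with $X=A\varphi(X)$, it lies in $\mathcal{H}$ if and only if
\begin{equation}\label{eq:rows}
X_i-\varphi(X_{i-1}) \in \varphi(V_i)
\end{equation}
for all $2 \leq i \leq k$.

Let $x$ be the unique vector with $\varphi^{k-1}(x)=X_k$, and write $M_j=\varphi^{j-1}(x)$.
Consider the condition
\begin{equation}\label{eq:triangular}
X_j \in M_j+\langle M_{j+1},\dots,M_k\rangle_K,
\end{equation}
which holds for $j=k$.
Let $i \geq 2$, and suppose that it holds for all $j \geq i$.
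Then $V_i=\langle M_i,\dots,M_k\rangle_K$, so $\varphi(V_i)$ contains $M_{i+1},\dots,M_k$.
Thus $X_i$ is congruent to $M_i=\varphi(M_{i-1})$ modulo $\varphi(V_i)$.
So \eqref{eq:rows} holds for this $i$ if and only if $X_{i-1}-M_{i-1} \in V_i$, which is \eqref{eq:triangular} for $j=i-1$.
By downward induction, $b\Lambda(X) \in \mathcal{H}$ if and only if \eqref{eq:triangular} holds for all $j$, that is, $X=uM(x)$ with $u \in U$.
The rows of $M(x)$ are nonzero multiples of the rows of the Moore matrix of $x$, so $M(x)$ is invertible exactly when the entries of $x$ are independent over $\F_q$.
The last row of $uM(x)$ determines $x$, and then $u$ is determined as well.

Now let $C=b\Lambda(M(x))$, so that $M(x)=C\varphi(M(x))$.
For $i \geq 2$, the $i$th row of $C$ is the $(i-1)$th unit vector.
The first row expresses $x$ in terms of $\varphi(x),\dots,\varphi^k(x)$.
As $P_E$ vanishes on the entries of $x$, Lemma~\ref{lem:coefficient} gives
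\[
x \in -b\,s(E)\,\varphi(x)+\langle\varphi^2(x),\dots,\varphi^k(x)\rangle_K,
\]
and hence $\tr C=-b\,s(E)$.
Finally, $b\Lambda(uM(x))=uC(u^\sigma)^{-1}$.
By \eqref{eq:traceH}, the trace of this matrix is
\[
\tr\big((u^\sigma)^{-1}uC\big)=-b\,s(E)+\ell(u)-\ell(u)^q,
\]
and $\psi(\ell(u)-\ell(u)^q)=1$.
\end{proof}

\begin{remark}
Take $b=1$, and let $\Delta_r$ be the minor of $(x_j^{q^i})_{0 \leq i \leq k,\,1 \leq j \leq k}$ that omits the row $i=r$.
By Cramer's rule, the first row of $C$ has entries $(-1)^{r-1}\Delta_r/\Delta_0$ for $1 \leq r \leq k$.
So the equality $s(E)=-\tr C$ is the counterpart of the identity used in \cite{CT}, which writes the sum of a quadratic function over a plane as a linear form in the $2 \times 2$ minors of a basis.
\end{remark}

We can now describe the numbers $m_k(v)$ by the Walsh transform of $\Lambda$.

\begin{theorem}\label{thm:Walsh}
For all $b \in K^\ast$, we have
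\[
\widehat{m_k}(b)=\frac{1}{|U|^2|G_0|}\sum_{J \in U}\overline{\theta(J)}\,W_\Lambda(bJ).
\]
\end{theorem}
\begin{proof}
Applying \eqref{eq:detectH} with $A=b\Lambda(X)$ gives
\[
\sum_{J \in U}\overline{\theta(J)}\,W_\Lambda(bJ)=|U|\sum_{\substack{X \in G\\ b\Lambda(X) \in \mathcal{H}}}\psi\big(\tr(b\Lambda(X))\big).
\]
A $k$-dimensional subspace $E$ has $|G_0|$ ordered bases.
By Lemma~\ref{lem:companion}, it accounts for $|U|\,|G_0|$ terms of the last sum, each equal to $\psi(-b\,s(E))$, and every term arises in this way.
\end{proof}

\section{On the number of subspaces with a given sum and a proof of Carlet's conjecture}\label{sec:proof}

Since $W_\Lambda$ is constant on the orbits of $G$, we may average the weights $\overline{\theta(J)}$ in Theorem~\ref{thm:Walsh} over these orbits before applying Parseval's relation.
The following lemma measures the resulting cancellation.
Its proof adapts the classical double coset computation for the Gelfand--Graev representation (see \cite[Chapter 8]{Carter}) to the action $\ast$.

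\begin{lemma}\label{lem:Bruhat}
For $b,b' \in K^\ast$, let
\[
R(b,b')=\sum_{\substack{(g,J,J') \in G \times U \times U\\ g \ast (bJ)=b'J'}}\overline{\theta(J)}\,\theta(J').
\]
Then $|R(b,b')| \leq (q-1)q^{k-1}|U|^2$, and $R(b,b')=0$ unless $b'/b$ is a $(q-1)$th power in $K$.
\end{lemma}
\begin{proof}
Fix a monomial matrix $w$, and consider the terms with $g \in UwU$.
We may write $g=u_1wu_2$, sum over all $(u_1,u_2) \in U^2$, and divide by $|U_w|$.
For fixed $u_1,u_2$, substitute
\[
J_1=(u_1^\sigma)^{-1}J'u_1 \quad\text{and}\quad J_2=u_2^\sigma Ju_2^{-1}.
\]
These substitutions permute $U$ and preserve $\theta$, and they turn the condition $g \ast (bJ)=b'J'$ into
\[
(bw^\sigma)J_2=J_1(b'w).
\]
By the Bruhat decomposition, this has no solution unless $bw^\sigma=b'w$.
In that case it says that $J_2 \in U_w$ and $J_1=wJ_2w^{-1}$, so the double coset contributes
\[
\frac{|U|^2}{|U_w|}\sum_{J_2 \in U_w}\overline{\theta(J_2)}\,\theta(wJ_2w^{-1}).
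\]
The summand is a character of $U_w$.
Hence $R(b,b')$ is $|U|^2$ times the number of monomial matrices $w$ such that $bw^\sigma=b'w$ and $\theta(wJw^{-1})=\theta(J)$ for all $J \in U_w$.

Let $w$ be such a matrix, and let the nonzero entry in its $i$th column be $t_i$, in row $\pi(i)$.
The first condition says that $t_i^{q-1}=b'/b$ for all $i$.
This proves the last claim and leaves at most $q-1$ values for each $t_i$.
Suppose that $\pi(i)<\pi(i+1)$, and write $e_{ij}$ for the matrix units.
For $z \in K$ and $J=I+ze_{i,i+1}$, we have
\[
wJw^{-1}=I+z\,t_it_{i+1}^{-1}\,e_{\pi(i),\pi(i+1)} \in U,
\]
so $J \in U_w$.
As $\theta(wJw^{-1})=\psi(z)$ for all $z$, we must have $\pi(i+1)=\pi(i)+1$ and $t_{i+1}=t_i$.

Cut the sequence $\pi(1),\dots,\pi(k)$ into maximal increasing runs.
We have shown that each run consists of consecutive integers and that $t_i$ is constant along it.
The runs are disjoint intervals and there is a descent from each run to the next, so each run lies entirely below the previous one.
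Therefore $\pi$ is determined by the lengths of its runs.
The number of possible $w$ is then at most
\[
\sum_{j=1}^k\binom{k-1}{j-1}(q-1)^j=(q-1)q^{k-1}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:estimate}
For all $1 \leq k \leq n$ and $v \in K$, we have
\[
\left|q^n\,m_k(v)-\qbinom{n}{k}_q\right| \leq (q^n-1)\,q^{kn/2}\sqrt{\frac{q^{k-1}}{|\GL_k(\F_q)|}}.
\]
\end{theorem}
\begin{proof}
Define $f \colon K^{k \times k} \to \mathbb{C}$ by $f(bJ)=\psi(bv)\overline{\theta(J)}$ for $b \in K^\ast$ and $J \in U$, and by $f=0$ elsewhere.
This is well defined because $bJ$ determines $b$ and $J$.
Let $h(B)=\sum_{g \in G}f(g \ast B)$, and let $D=Q\,m_k(v)-\qbinom{n}{k}_q$.
By \eqref{eq:inversion}, Theorem~\ref{thm:Walsh}, and the invariance of $W_\Lambda$,
\begin{equation}\label{eq:pairing}
|U|^2|G_0|\,D=\sum_B f(B)W_\Lambda(B)=\frac{1}{|G|}\sum_B h(B)W_\Lambda(B).
\end{equation}
Expanding the square, we find
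\[
\sum_B|h(B)|^2=|G|\sum_{g \in G}\sum_B f(B)\overline{f(g \ast B)}
=|G|\sum_{b,b' \in K^\ast}\psi((b-b')v)\,R(b,b').
\]
There are $(Q-1)^2/(q-1)$ pairs $(b,b')$ for which $b'/b$ is a $(q-1)$th power.
So Lemma~\ref{lem:Bruhat} gives
\[
\sum_B|h(B)|^2 \leq |G|\,(Q-1)^2q^{k-1}|U|^2.
\]
We apply the Cauchy--Schwarz inequality to \eqref{eq:pairing}, using this bound and Lemma~\ref{lem:Parseval}.
The factors $|G|$ cancel, and we obtain
\[
|U|^2|G_0|\,|D| \leq (Q-1)\,|U|\,Q^{k^2/2}\sqrt{q^{k-1}|G_0|}.
\]
Since $Q^{k^2/2}/|U|=Q^{k/2}$, this is the stated inequality.
\end{proof}

\begin{corollary}\label{cor:all-values}
Let $1 \leq k \leq n-1$ and $v \in K$, and put $\delta=(k-2)n-(k^2+k-1)$. Then
\[
\left|q^n\,m_k(v)-\qbinom{n}{k}_q\right|<q^{-\delta/2}\qbinom{n}{k}_q.
\]
If $3 \leq k \leq n/2$, then $m_k(v)>0$, except possibly when $k=3$ and $n \leq 10$, or $k=4$ and $n \leq 9$.
In particular, $m_k(v)>0$ for all $q$ and $v$ whenever $n \geq 11$ and $3 \leq k \leq n-3$.
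\end{corollary}
\begin{proof}
Let $c=\prod_{i=1}^k(1-q^{-i})$, so that $|G_0|=cq^{k^2}$.
Since $q^{n-k} \geq 2$, we have $(1-q^{-(n-k+i)})^2 \geq 1-q^{-i}$ for all $i \geq 1$.
Hence
\[
\qbinom{n}{k}_q=\frac{q^{k(n-k)}}{c}\prod_{i=1}^k\big(1-q^{-(n-k+i)}\big) \geq c^{-1/2}q^{k(n-k)}.
\]
The bound of Theorem~\ref{thm:estimate} is strictly less than $c^{-1/2}q^{n+(kn+k-1-k^2)/2}=c^{-1/2}q^{k(n-k)-\delta/2}$, which proves the inequality.

It follows that $m_k(v)>0$ if $\delta \geq 0$.
For $k=3$ this means $n \geq 11$, and for $k=4$ it means $n \geq 10$.
For $5 \leq k \leq n/2$ we have $\delta \geq k^2-5k+1>0$.
The dimensions $k>n/2$ in the last claim follow from Lemma~\ref{lem:duality}.
\end{proof}

Only seven pairs $(n,k)$ now separate us from Conjecture~\ref{conj:Carlet}, and they can be treated by hand.

\begin{theorem}\label{thm:Carlet}
Let $n \geq 2$ and $1 \leq k \leq n$.
The multiplicative inverse function on $\F_{2^n}$ is $k$th order sum-free if and only if $k \in \set{1,n-1}$, or $n$ is odd and $k \in \set{2,n-2}$.
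In particular, Conjecture~\ref{conj:Carlet} holds.
\end{theorem}
\begin{proof}
Take $q=2$.
By Lemma~\ref{lem:coefficient}, the function is $k$th order sum-free if and only if $m_k(0)=0$.
We have $m_n(0)=1$ because $P_K=Z+Z^{2^n}$, and by Lemma~\ref{lem:duality} we may otherwise assume $k \leq n/2$.
Clearly $m_1(0)=0$.
The sum over a plane $\langle x,y\rangle$ is $(x^2+xy+y^2)/(xy(x+y))$, which vanishes exactly when $x/y \in \F_4 \setminus \F_2$.
So $m_2(0)>0$ exactly when $n$ is even.

Let $3 \leq k \leq n/2$.
By Corollary~\ref{cor:all-values}, we have $m_k(0)>0$ unless $(n,k)$ is one of
\[
(6,3),\ (7,3),\ (8,3),\ (9,3),\ (10,3),\ (8,4),\ (9,4).
\]
Theorem~\ref{thm:estimate} still shows that $m_k(0)>0$ for $(10,3)$ and $(9,4)$.
Indeed, $|\GL_3(\F_2)|=168$ and $|\GL_4(\F_2)|=20160$, and
\[
\frac{1}{2^{10}-1}\qbinom{10}{3}_2=6205>\frac{2^{15}}{\sqrt{42}},
\qquad
\frac{1}{2^{9}-1}\qbinom{9}{4}_2=6477>\frac{2^{18}}{\sqrt{2520}}.
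\]

For the other five pairs, by Lemma~\ref{lem:coefficient} it suffices to give a linearized polynomial of degree $2^k$ that has linear term $Z$, no term in $Z^2$, and all its roots in $K$.
Take $Z^8+Z$ for $(6,3)$ and $(9,3)$, and take $Z^{16}+Z$ for $(8,4)$.
For $(7,3)$, take $Z^8+Z^4+Z$, whose roots lie in $\F_{2^7}$ because $T^3+T^2+1$ divides $T^7+1$.
For $(8,3)$, take $Z^8+\omega Z^4+Z$ with $\omega \in \F_4 \setminus \F_2$.
If $x$ is a root and $x_i=x^{2^i}$, then repeated squaring gives
\[
x_3=\omega x_2+x_0,\quad
x_4=x_2+x_1+\omega^2x_0,\quad
x_5=\omega^2x_2+\omega x_1+x_0,\quad
x_6=x_1+\omega x_0.
\]
Hence $x_8=x_6^4=x_3+\omega x_2=x_0$, that is, $x \in \F_{2^8}$.
\end{proof}

\subsection{A consequence for rank-metric codes}

A $k$-dimensional $K$-linear space of $q$-linearized polynomials of degree less than $q^n$ is a \textit{maximum rank distance} (MRD) code if none of its nonzero members vanishes on a $k$-dimensional subspace of $K$.

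\begin{corollary}\label{cor:MRD}
Let $n \geq 11$ and $3 \leq k \leq n-3$.
For every prime power $q$ and every $v \in K$, the code
\[
\big\langle Z+vZ^q,\ Z^{q^2},\ Z^{q^3},\ \dots,\ Z^{q^k}\big\rangle_K
\]
is not MRD.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:all-values}, some $k$-dimensional subspace $E$ has $s(E)=v$.
The code contains $P_E$ by Lemma~\ref{lem:coefficient}.
\end{proof}

For $v=0$, this says that $\set{0,2,3,\dots,k}$ is not a Moore exponent set in the sense of Bartoli and Zhou \cite{BZ}.
Their results apply to much more general exponent sets, but require $n$ to be large in terms of the set.
Some lower bound on $n$ is necessary in Corollary~\ref{cor:MRD}.
For $k=3$ and $v=0$, the code is equivalent to the adjoint of $\langle Z,Z^q,Z^{q^3}\rangle_K$, which is MRD when $n=7$ and $q$ is odd, and when $n=8$ and $q \equiv 1 \pmod 3$ \cite{CMPZ}.

\section{The exact number of zero-sum subspaces}\label{sec:exact}

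From now on, $q=2$.
Since $s(\lambda E)=\lambda^{-1}s(E)$ for $\lambda \in K^\ast$, the function $\widehat{m_k}$ is constant on $K^\ast$.
We denote its value there by
\[
S_k=\sum_{\dim E=k}(-1)^{\Tr(s(E))},
\]
with $S_0=1$ and $S_k=0$ for $k>n$.
We will compute $S_k$ from the \textit{hyper-Kloosterman sums}
\[
\Kl_n(r)=\sum_{\substack{x_1,\dots,x_n \in \F_{2^r}\\ x_1\cdots x_n=1}}(-1)^{\Tr(x_1+\cdots+x_n)},
\]
where $\Tr$ is the absolute trace of the field over which we sum.

We first recall what we need about characters.
For a character $\alpha$ of $\F_{2^d}^\ast$, let $\gamma(\alpha)=-\sum_{x \neq 0}\alpha(x)(-1)^{\Tr(x)}$.
Then $\gamma(\alpha^2)=\gamma(\alpha)$, and the Hasse--Davenport relation \cite[Theorem 5.14]{LN} states that composing $\alpha$ with the norm from $\F_{2^{dj}}$ raises $\gamma(\alpha)$ to the power $j$.
Let $\mathcal{O}$ be the collection, over all $d \geq 1$, of the orbits $o=\set{\alpha,\alpha^2,\alpha^4,\dots}$ of characters of $\F_{2^d}^\ast$ that have size exactly $d$.
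Put $d_o=d$ and $\gamma_o=\gamma(\alpha)$.
By Green's classification \cite{Green}, an irreducible complex representation $\rho$ of $G_0$ has a \textit{cuspidal support}.
This is a multiset of elements of $\mathcal{O}$ whose multiplicities $e_o$ satisfy $\sum_o e_od_o=k$.
We write $\chi_\rho$ for the character of $\rho$ and put $\gamma(\rho)=\prod_o\gamma_o^{e_o}$.
The same definitions apply to $G$, with $K$ as the base field and orbits taken under $\alpha \mapsto \alpha^Q$.

By Lang's theorem, each $A \in G$ equals $Y(Y^\sigma)^{-1}$ for some $Y \in \GL_k(\overline{\F}_2)$.
For any invertible $Y$, we have $Y(Y^\sigma)^{-1} \in G$ if and only if $(Y^{\sigma^n})^{-1}Y \in G_0$.
The conjugacy class in $G_0$ of the latter matrix depends only on $A$.
It is the \textit{Shintani norm} $N(A)$, and its members are similar to $AA^\sigma\cdots A^{\sigma^{n-1}}$.
Finally, let $U_0=U \cap G_0$.

\begin{proposition}\label{prop:cited}
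Let $\rho$ be an irreducible representation of $G_0$.
\begin{enumerate}
\item \textup{(Gelfand--Graev, Green; see \cite[Chapter 8]{Carter} and \cite{Green}.)}
The number
\[
\mu(\rho)=\frac{1}{|U_0|}\sum_{u \in U_0}(-1)^{\ell(u)}\chi_\rho(u)
\]
is $0$ or $1$.
For each family $(e_o)$ with $\sum_o e_od_o=k$, exactly one $\rho$ with this cuspidal support has $\mu(\rho)=1$, and its dimension is
\[
\prod_{i=1}^k(2^i-1)\prod_{o \in \mathcal{O}}\frac{2^{d_o\binom{e_o}{2}}}{\prod_{i=1}^{e_o}(2^{d_oi}-1)}.
\]
\item \textup{(Shintani \cite{Shintani}; see also \cite{SZ}.)}
There are an irreducible representation $\tilde\rho$ of $G$ and an operator $I_\rho$ on its space such that $\tr(\tilde\rho(A)I_\rho)=\chi_\rho(N(A))$ for all $A \in G$.
The cuspidal support of $\tilde\rho$ arises from that of $\rho$ as follows: the members of each orbit of size $d$ are composed with the norm from $\F_{2^{\lcm(d,n)}}$, and they then form $\gcd(d,n)$ orbits over $K$.
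\item \textup{(Kondo \cite{Kondo}.)}
For every irreducible representation $\tau$ of $G$, the operator $\sum_{A \in G}\psi(\tr A)\tau(A)$ is the scalar $(-1)^kQ^{k(k-1)/2}\gamma(\tau)$.
\end{enumerate}
\end{proposition}

By part 2 and the Hasse--Davenport relation, $\gamma(\tilde\rho)=\gamma(\rho)^n$.

\begin{lemma}\label{lem:spectral}
For all $k \geq 1$, we have
\[
|G_0|\,S_k=(-1)^k\sum_\rho\mu(\rho)\dim(\rho)\,\gamma(\rho)^n,
\]
where $\rho$ runs over the irreducible representations of $G_0$.
\end{lemma}
\begin{proof}
A matrix $A \in G$ has $|G_0|$ preimages under $\Lambda$ if $N(A)$ is trivial, and none otherwise.
So its number of preimages is $\sum_\rho\dim(\rho)\chi_\rho(N(A))$.
Let $J \in U$.
Using parts 2 and 3 of Proposition~\ref{prop:cited}, and replacing $A$ by $J^{-1}A$, we get
\begin{align*}
W_\Lambda(J)
&=\sum_\rho\dim(\rho)\sum_{A \in G}\psi(\tr(JA))\tr(\tilde\rho(A)I_\rho)\\
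&=(-1)^k|U|\sum_\rho\dim(\rho)\,\gamma(\rho)^n\,\chi_\rho(N(J^{-1})).
\end{align*}
In view of Theorem~\ref{thm:Walsh} and the equality $\overline{\theta(J)}=\theta(J^{-1})$, it remains to prove that
\begin{equation}\label{eq:descent}
\frac{1}{|U|}\sum_{J \in U}\theta(J)\chi_\rho(N(J))=\mu(\rho).
\end{equation}
Let $\mathcal{Y}$ be the set of upper unitriangular matrices $Y$ over $\overline{\F}_2$ such that $J=Y(Y^\sigma)^{-1}$ lies in $U$, or equivalently, such that $u=(Y^{\sigma^n})^{-1}Y$ lies in $U_0$.
By Lang's theorem for the unitriangular group, the maps $Y \mapsto J$ and $Y \mapsto u$ send $\mathcal{Y}$ onto $U$ and onto $U_0$.
Their fibres are the cosets $YU_0$ and $UY$, respectively.
Also, $u$ represents $N(J)$, and with $y=\ell(Y)$ we have
\[
\Tr(\ell(J))=\Tr(y+y^2)=y+y^{2^n}=\ell(u).
\]
Hence both sides of \eqref{eq:descent} equal the average of $(-1)^{\ell(u)}\chi_\rho(u)$ over $Y \in \mathcal{Y}$.
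\end{proof}

\begin{theorem}\label{thm:exact}
For all $n \geq 1$, we have the identity of formal power series
\[
\sum_{k=0}^n2^{\binom k2}S_k\,(-T)^k=\exp\left((-1)^n\sum_{r \geq 1}\Kl_n(r)\frac{T^r}{r}\right).
\]
For $1 \leq k \leq n$ and $v \in K^\ast$, the numbers $S_k$ so determined satisfy
\[
m_k(0)=\frac{1}{2^n}\left(\qbinom nk_2+(2^n-1)S_k\right)
\quad\text{and}\quad
m_k(v)=\frac{1}{2^n}\left(\qbinom nk_2-S_k\right).
\]
\end{theorem}
\begin{proof}
The last two formulas are \eqref{eq:inversion}.
For $t>1$, let
\[
\Phi_t(z)=\sum_{e \geq 0}\frac{t^{\binom e2}z^e}{\prod_{i=1}^e(t^i-1)}.
\]
Comparing coefficients shows that $\Phi_t(z)=(1-z)\Phi_t(tz)$, and therefore $\log\Phi_t(z)=\sum_{j \geq 1}\frac{z^j}{j(t^j-1)}$.
Since $|G_0|=2^{\binom k2}\prod_{i=1}^k(2^i-1)$, Lemma~\ref{lem:spectral} and part 1 of Proposition~\ref{prop:cited} give
\[
\sum_{k \geq 0}2^{\binom k2}S_k\,(-T)^k=\prod_{o \in \mathcal{O}}\Phi_{2^{d_o}}\big(\gamma_o^n\,T^{d_o}\big).
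\]
In the logarithm of this product, the coefficient of $T^r/r$ is
\[
\frac{1}{2^r-1}\sum_{o \,:\, d_o \mid r}d_o\,\gamma_o^{nr/d_o}=\frac{1}{2^r-1}\sum_\beta\gamma(\beta)^n,
\]
where $\beta$ runs over all characters of $\F_{2^r}^\ast$.
Here we used the Hasse--Davenport relation, and the fact that each $\beta$ is obtained by composing exactly one member of one orbit $o$ with $d_o \mid r$ with a norm.
By the orthogonality of the characters $\beta$, the right-hand side equals $(-1)^n\Kl_n(r)$.
\end{proof}

\begin{remark}\label{rem:k3}
For $k=3$, the representations with $\mu(\rho)=1$ have dimensions $8,7,3,3$, and the corresponding values of $\gamma(\rho)$ are $1,-2,1+\sqrt{-7},1-\sqrt{-7}$.
With $\eta=(1+\sqrt{-7})/2$, we obtain
\[
m_3(0)=\frac{2^n-1}{168}\Big(2^n-6-7(-1)^n-3\big(\eta^n+\overline{\eta}^{\,n}\big)\Big).
\]
For $n=5,6,7,8$ this equals $0,9,127,510$.
The last value shows that the parity of $m_k(0)$ does not suffice to prove Conjecture~\ref{conj:Carlet}.
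\end{remark}

\begin{remark}
The quantity $\Tr(s(E))$ is a cyclic sum of ratios of Pl\"ucker coordinates, and so is a twisted form of the Marsh--Rietsch superpotential of the Grassmannian \cite{MR}.
Lam and Templier \cite{LT} related such superpotentials to the Kloosterman sheaves of Heinloth, Ng\^o, and Yun \cite{HNY}.
This circle of ideas suggested Theorem~\ref{thm:exact}, although our proofs do not use it.
Matrix exponential sums defined through the Shintani norm, which are close to $W_\Lambda$, have been studied by Zelingher \cite{Zelingher}.
\end{remark}

Our method depends on the coefficient of $Z^q$ in $P_E$ being a matrix trace.
We do not know a substitute for this fact for the middle coefficients.

\begin{openp}
For $2 \leq i \leq k-2$, determine when $\F_{q^n}$ has a $k$-dimensional subspace $E$ such that $P_E$ has no term in $Z^{q^i}$.
\end{openp}

\end{document}
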